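\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\renewcommand\P{\mathbb{P}}
\renewcommand\H{\mathbb{H}}
\newcommand\g{\mathfrak{g}}
\newcommand\kk{\mathfrak{k}}
\newcommand\pp{\mathfrak{p}}
\newcommand\Sp{{\rm Sp}}
\newcommand\SU{{\rm SU}}
\newcommand\U{{\rm U}}
\newcommand\tr{\operatorname{tr}}
\newcommand\ad{\operatorname{ad}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\Ric{\operatorname{Ric}}
\newcommand\Hol{\operatorname{Hol}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}

\begin{document}

\title[Totally complex orbits and the Ricci tensor]
{Maximal totally complex submanifolds of $\H\P^n$:\\
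homogeneity and the Ricci tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, classification-free proof of the theorem of Bedulli, Gori and
Podest\`a that a compact maximal totally complex submanifold of $\H\P^n$
($n\geq2$) is parallel exactly when it is homogeneous. One trace computation
shows that an orbit has parallel Ricci tensor, and the equations of Gauss and
Codazzi do the rest. Their theorem on normal holonomy is also recovered by way
of the Ricci tensor.
\end{abstract}
\maketitle

\section{Introduction}

The quaternionic projective space $\H\P^n$, $n\geq 2$, carries a parallel
bundle $Q$ of skew-symmetric endomorphisms, modelled on the imaginary
quaternions. A submanifold $N$ is \emph{totally complex} if, near each of its
points, some complex structure $I$ in $Q$ preserves $TN$, while those
anticommuting with $I$ send $TN$ into the normal bundle. When $\dim N=2n$ it is
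called \emph{maximal}, or MTC. The MTC submanifolds that are \emph{parallel},
meaning that their second fundamental form is covariantly constant, were listed
by Tsukada \cite{T1}. Our purpose is to give a direct proof of the following
characterization of them.

\begin{theorem}[Bedulli, Gori, Podest\`a \cite{BGP}]\label{main}
Let $N$ be a compact MTC submanifold of $\H\P^n$, $n\geq2$. Then $N$ is parallel
if and only if some compact Lie group of isometries of $\H\P^n$ has $N$ as an
orbit.
\end{theorem}

The proof in \cite{BGP} determines the groups that have an MTC orbit. It treats
simple groups, tensor products and reducible modules separately, uses a table of
small representations, and compares the outcome with Tsukada's list. In the
twistor space $\C\P^{2n+1}$ the problem becomes that of homogeneous Legendrian
varieties, and there too the arguments known to us pass through a
classification. Alekseevsky and Cort\'es \cite{AC} and Buczy\'nski \cite{Bu}
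enumerate representations; Landsberg and Manivel \cite{LM} handle Picard number
one by a Chern class identity and a table of Fano indices; Kwon \cite{Kw}, in a
more general setting, reduces to the list of isotropy irreducible spaces.

The proof below has no cases and uses neither roots nor weights. In Section 3 we
compute the trace form of the representation of the group $G$ on $\C^{2n+2}$
along the isotropy algebra. Comparison with the Killing form shows that the
Ricci tensor of the orbit is a constant on each simple ideal of $\g$, and hence
is parallel. This computation is the infinitesimal counterpart of the identity
of \cite{LM}, which is the closest earlier work (see Remark \ref{LMrem}). In
Section 4 we observe that on an orbit $|\nabla h|^2$, where $h$ is the second
fundamental form, is a contraction of a tensor that vanishes when $\nabla\Ric=0$.
The converse implication is the reflection argument of Str\"ubing \cite{St} and
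Naitoh \cite{Na}, which we reproduce.

The second theorem of \cite{BGP} describes the restricted holonomy group
$\Hol^0_p(\nabla^\perp)$ of the normal connection.

\begin{theorem}[Bedulli, Gori, Podest\`a \cite{BGP}]\label{NH}
Let $N$ be an MTC submanifold of $\H\P^n$, $n\geq 2$, and let $p\in N$.
\begin{enumerate}
\item If $N$ is not parallel, then
$\Hol^0_p(\nabla^\perp)=\U(T_pN^\perp)\cong\U(n)$.
\item If $N$ is parallel and complete, then it is a symmetric orbit $G/K$, and
$\Hol^0_p(\nabla^\perp)=\nu(K^0)$, where $\nu$ is the slice representation.
\end{enumerate}
\end{theorem}

Completeness is implicit in the formulation of (2) in \cite{BGP}. We prove this
theorem in Section 5, which is not needed for Theorem \ref{main}. The one deep
result used there is Berger's holonomy theorem; Tsukada's list and the values of
the scalar curvatures of its members are not required.

\medskip\noindent
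{\bf Notation.} Submanifolds are connected. We write $g$ for the metrics,
$\bar\nabla,\bar R$ for the connection and curvature of $\H\P^n$, and
$\nabla,R$ for those of $N$, with
$R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. The K\"ahler and Ricci forms are
$\omega=g(I\cdot,\cdot)$ and $\rho=\Ric(I\cdot,\cdot)=i\tr_\C R$. The vector
field induced by an element $\xi$ of a Lie algebra is $\xi^*$.

\section{Preliminaries}

The material of this section is standard (see \cite{T1}, \cite{AM1}, \cite{AM2}
and \cite[Ch.~14]{Be}); we include the short verifications.

Let $V=\C^{2n+2}$, with Hermitian product $(\cdot,\cdot)$, linear in the first
variable, and with an antilinear isometry $j$ such that $j^2=-1$. The points of
$\H\P^n$ are the planes $p=\C v\oplus\C jv$, and its isometry group is
$\Sp(V)/\{\pm1\}$. A unit vector $v\in p$ identifies $T_p\H\P^n$ isometrically
with $p^\perp\subset V$, and $Q_p$ with the real span of $i,j,ij$. If
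$J_1,J_2,J_3$ is a quaternionic basis of $Q_p$, then
\begin{equation}\label{Rbar}
\begin{split}
\bar R(X,Y)Z={}&g(Y,Z)X-g(X,Z)Y\\
&+\sum_{a}\big(g(J_aY,Z)J_aX-g(J_aX,Z)J_aY-2g(J_aX,Y)J_aZ\big).
\end{split}
\end{equation}

\begin{definition}
A submanifold $N$ of $\H\P^n$ is MTC if $Q|_N$ has local quaternionic bases
$(I,J,IJ)$ with $I(TN)=TN$ and $J(TN)=TN^\perp$.
\end{definition}

Here $I$ is determined up to sign, and $J$ up to a rotation $e^{\theta I}J$.
Along $N$ we can write
\[
\bar\nabla I=\beta_1J+\beta_2IJ,\qquad
\bar\nabla J=\alpha IJ-\beta_1I,\qquad
\bar\nabla(IJ)=-\alpha J-\beta_2I
\]
with $1$-forms $\alpha,\beta_1,\beta_2$. The fundamental $2$-forms of $J$ and
$IJ$ vanish on $N$, and their differentials are $-\beta_1\wedge\omega$ and
$-\beta_2\wedge\omega$. As $n\geq2$, this forces $\beta_1=\beta_2=0$. Thus $I$
is parallel along $N$. It follows that $(N,g,I)$ is locally K\"ahler and that
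$h(IX,Y)=Ih(X,Y)$, so $N$ is minimal. By rotating $J$ we can make $\alpha$
vanish at any given point. Put
\[
c(X,Y,Z)=g(h(X,Y),JZ),\qquad d(W,X,Y,Z)=g((\nabla_Wh)(X,Y),JZ).
\]
Differentiating $g(Y,JZ)=0$ shows that $c$ is totally symmetric. At a point
where $\alpha=0$ we have $d=\nabla c$, so $d$ is symmetric in its last three
arguments. By \eqref{Rbar}, $\bar R$ preserves $TN$, and the Codazzi equation
makes $d$ symmetric in its first three. Hence \emph{$c$ and $d$ are totally
symmetric}.

For an orthonormal basis $\{e_k\}$ of $T_pN$ define
\[
\mu(W,X,Y)=\sum_{k,l}d(W,X,e_k,e_l)\,c(Y,e_k,e_l).
\]

\begin{lemma}\label{mu}
The Ricci tensor of $N$ is parallel if and only if $\mu=0$.
\end{lemma}

\begin{proof}
Since $N$ is minimal, \eqref{Rbar} and the Gauss equation give
\[
\Ric(X,Y)=2(n+1)g(X,Y)-\sum_{k,l}c(X,e_k,e_l)\,c(Y,e_k,e_l).
\]
Therefore $(\nabla_W\Ric)(X,Y)=-\mu(W,X,Y)-\mu(W,Y,X)$. If this vanishes, $\mu$
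is skew in its last two arguments and symmetric in its first two, and such a
tensor is zero. The converse is clear.
\end{proof}

Finally we recall the complex lift. The complex structure $i\in Q_p$ depends only
on the point $[v]$ of the complex projective space $\P(V)$. This identifies
$\P(V)$ with the bundle of complex structures in $Q$. The projection
$\P(V)\to\H\P^n$ is a Riemannian submersion for the Fubini--Study metric, and its
horizontal space $p^\perp\subset v^\perp=T_{[v]}\P(V)$ is the one defined by
$\bar\nabla$. The parallel sections $\pm I$ therefore sweep out a horizontal
double cover of $N$. Let $\widehat N$ be a component of it. It is locally
isometric to $N$. Its tangent space $T$ at $[v]$ is the subspace $T_pN$ of
$p^\perp$, so $T$ is complex and $jT=T_pN^\perp$. Thus $\widehat N$ is a complex
submanifold of $\P(V)$, and there is an orthogonal decomposition
\begin{equation}\label{split}
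V=(\C v\oplus T)\oplus j(\C v\oplus T).
\end{equation}

\section{The Ricci tensor of a homogeneous MTC submanifold}

In this section $N$ is an MTC orbit of a compact group $G$ of isometries. We may
take $G$ to be a connected subgroup of $\Sp(V)$. It preserves $\widehat N$, and
its orbits there are open because they cover $N$. So it acts transitively on
$\widehat N$, by holomorphic isometries.

Fix $z=[v]\in\widehat N$ with $|v|=1$, and let $\kk$ be the isotropy algebra at
$z$. For $\xi\in\g$ let $A_\xi$ be the skew-Hermitian endomorphism
$X\mapsto\nabla_X\xi^*$ of $T$; on $\kk$ this is the isotropy representation.
We define two real linear forms on $\g$ by
\[
\lambda(\xi)=-i(\xi v,v),\qquad \sigma(\xi)=-i\tr_\C A_\xi .
\]
They determine the K\"ahler form and the Ricci form, in the manner familiar for
homogeneous K\"ahler manifolds (compare \cite[Ch.~8]{Be}).

\begin{lemma}\label{forms}
At the point $z$, for all $\xi,\eta\in\g$,
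\[
\lambda([\xi,\eta])=-2\,\omega(\xi^*,\eta^*),\qquad
\sigma([\xi,\eta])=\rho(\xi^*,\eta^*).
\]
\end{lemma}

\begin{proof}
We have $\xi v=i\lambda(\xi)v+\xi^*_z$, so
\[
\lambda([\xi,\eta])=2\operatorname{Im}(\xi v,\eta v)
=2\operatorname{Im}(\xi^*_z,\eta^*_z)=-2\,\omega(\xi^*,\eta^*).
\]
A Killing field satisfies $\nabla_X(\nabla\xi^*)=R(X,\xi^*)$. Differentiating
$[\xi,\eta]^*=\nabla_{\eta^*}\xi^*-\nabla_{\xi^*}\eta^*$ and using the first
Bianchi identity, we obtain Kostant's formula \cite{Ko}
\[
A_{[\xi,\eta]}=[A_\xi,A_\eta]-R(\xi^*,\eta^*).
\]
Its trace is the second assertion.
\end{proof}

Give $\g$ the invariant inner product $\la\xi,\eta\ra=-\tr_V(\xi\eta)$, and define
$\Lambda\in\g$ by $\lambda=\la\Lambda,\cdot\ra$. Then
$\la[\Lambda,\xi],\eta\ra=-2\omega(\xi^*,\eta^*)$ at $z$. Since $\omega$ is
nondegenerate and $G$ is transitive, $\xi^*_z=0$ if and only if
$[\Lambda,\xi]=0$. Hence
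\begin{equation}\label{k}
\kk=\ker\ad\Lambda,\qquad \g=\kk\oplus[\Lambda,\g].
\end{equation}
In particular $\Lambda$ is a nonzero central element of $\kk$. The next lemma is
the heart of the proof.

\begin{lemma}\label{trace}
There is an $\Ad(G)$-invariant symmetric bilinear form $b$ on $\g$ such that
$\sigma=b(\Lambda,\cdot)$.
\end{lemma}

\begin{proof}
An element $H\in\kk$ acts on $\C v$ by $i\lambda(H)$ and on $T$ by
$A_H+i\lambda(H)$, and it commutes with $j$. By \eqref{split}, for
$H,H'\in\kk$ the trace of $HH'$ on $V$ is twice the real part of its trace on
$\C v\oplus T$. That is,
\begin{equation}\label{key}
\begin{split}
-\la H,H'\ra={}&2\operatorname{Re}\tr_\C(A_HA_{H'})-2(n+1)\lambda(H)\lambda(H')\\
&-2\lambda(H)\sigma(H')-2\sigma(H)\lambda(H').
\end{split}
\end{equation}
The first term on the right is the real trace of $\ad H\ad H'$ on
$\g/\kk\cong T$. Take $H=\Lambda$. As $\ad\Lambda$ vanishes on $\kk$, that term
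becomes $\kappa(\Lambda,H')$, where $\kappa$ is the Killing form of $\g$. Solving
for $\sigma(H')$, we find
\[
2|\Lambda|^2\sigma(H')=\kappa(\Lambda,H')+t\la\Lambda,H'\ra,
\qquad t=1-2(n+1)|\Lambda|^2-2\sigma(\Lambda).
\]
So the invariant form $b=(\kappa+t\la\cdot,\cdot\ra)/(2|\Lambda|^2)$ satisfies
$\sigma=b(\Lambda,\cdot)$ on $\kk$. On $[\Lambda,\g]$ both sides vanish: the left
by Lemma \ref{forms}, because $\Lambda^*_z=0$, and the right by invariance. The
claim follows from \eqref{k}.
\end{proof}

\begin{proposition}\label{ricci}
The Ricci tensor of $N$ is parallel.
\end{proposition}

\begin{proof}
Decompose $\g=\bigoplus_r\g_r$ into the eigenspaces of $-2b$ with respect to
$\la\cdot,\cdot\ra$, where $r$ is the eigenvalue. Both forms are invariant, so
the $\g_r$ are ideals. For $\xi\in\g_r$ and $\eta\in\g$ we have
$[\xi,\eta]\in\g_r$, and the two lemmas give, at $z$,
\[
\rho(\xi^*,\eta^*)=b(\Lambda,[\xi,\eta])=-\tfrac r2\,\lambda([\xi,\eta])
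=r\,\omega(\xi^*,\eta^*).
\]
Since $\g_r$ is $\Ad(G)$-stable, this holds at every point of $\widehat N$. Thus
the fields $\xi^*$, $\xi\in\g_r$, span the eigenbundle $E_r$ of $\Ric$ for the
constant eigenvalue $r$. In particular the $E_r$ are mutually orthogonal.

For three Killing fields the Koszul formula reads
\[
2g(\nabla_XY,Z)=g([X,Y],Z)+g([X,Z],Y)+g(X,[Y,Z]).
\]
Take $X$, $Y$, $Z$ induced by elements of $\g$, $\g_r$, $\g_s$ respectively, with
$r\neq s$. Then $[X,Y]$ lies in $E_r$, $[X,Z]$ lies in $E_s$, and $[Y,Z]=0$, so
the right side vanishes. Hence each $E_r$ is parallel, and so is $\Ric$.
\end{proof}

\begin{remark}\label{LMrem}
Formula \eqref{key} corresponds to the identity
$2\,{\rm ch}_2=2c_1\ell-(n+1)\ell^2$, with $\ell$ the hyperplane class, which
Landsberg and Manivel proved for every smooth Legendrian variety
\cite[\S2.2]{LM}. On a flag manifold they read it as the Weyl invariance of a
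quadratic form \cite[\S2.4]{LM}. The point added here is that pairing with
$\Lambda$ solves this identity for the Ricci form.
\end{remark}

\section{Homogeneity and parallelism: proof of Theorem \ref{main}}

\subsection{Orbits are parallel}
Let $N$ be an MTC orbit of a compact group $G$. By Proposition \ref{ricci} and
Lemma \ref{mu} we have $\mu=0$.

Let $W\in T_pN$, and choose $\xi\in\g$ with $\xi^*_p=W$. Let $P_t$ be parallel
transport for $\nabla\oplus\nabla^\perp$ along the curve $\exp(t\xi)p$. The
isometries $\exp(t\xi)$ preserve $h$. So the pullback of $h$ by $P_t$ is the
transform of $h_p$ by the linear map $P_t^{-1}\circ\exp(t\xi)_*$, which preserves
$T_pN$ and $T_pN^\perp$. Differentiating at $t=0$, we get endomorphisms $B$ of
$T_pN$ and $B^\perp$ of $T_pN^\perp$ with
\[
(\nabla_Wh)(X,Y)=B^\perp h(X,Y)-h(BX,Y)-h(X,BY).
\]
Pair this with $JZ$. With $B'=J^{-1}(B^\perp)^{\top}J$ it becomes
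\[
d(W,X,Y,Z)=c(X,Y,B'Z)-c(BX,Y,Z)-c(X,BY,Z).
\]
Now contract both sides with $d(W,\cdot,\cdot,\cdot)$. By the symmetry of $c$
and $d$,
\[
|\nabla_Wh|^2=\sum_k\mu(W,e_k,B'e_k)-2\sum_k\mu(W,e_k,Be_k)=0 .
\]
Hence $N$ is parallel.

\subsection{Parallel submanifolds are orbits}\label{refl}
Let $N$ be a complete parallel MTC submanifold and let $p\in N$. In terms of
\eqref{split}, consider the map that is $i$ on $\C v\oplus jT$ and $-i$ on
$T\oplus\C jv$. It belongs to $\Sp(V)$. It induces an isometry $s_p$ that fixes
$p$, with differential $-1$ on $T_pN$ and $+1$ on $T_pN^\perp$.

Let $\gamma$ be a geodesic of $N$ with $\gamma(0)=p$. Take an orthonormal frame
$\{F_a\}$ along $\gamma$ made of $\nabla$-parallel tangent fields and
$\nabla^\perp$-parallel normal fields. Set $\varepsilon_a=-1$ for the former and
$\varepsilon_a=1$ for the latter. Because $\nabla h=0$, the Gauss and Weingarten
formulas give a system with \emph{constant} coefficients,
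\[
\gamma'=\sum_ax_aF_a,\qquad \bar\nabla_{\gamma'}F_a=\sum_bm_{ab}F_b,
\]
where $x_a=0$ unless $\varepsilon_a=-1$, and $m_{ab}=0$ unless
$\varepsilon_a\varepsilon_b=-1$. The curve $s_p\gamma(-t)$ with the frame
$\varepsilon_a(s_p)_*F_a(-t)$ solves the same system, with the same initial data.
Therefore
\begin{equation}\label{sym}
s_p\gamma(-t)=\gamma(t),\qquad (s_p)_*F_a(-t)=\varepsilon_aF_a(t).
\end{equation}
By the Hopf--Rinow theorem $s_p(N)=N$, and any two points of $N$ are exchanged by
the reflection at the midpoint of a geodesic joining them. So the group of
isometries of $\H\P^n$ that preserve $N$ is transitive on $N$. If $N$ is compact,
this group is closed, and hence is a compact Lie group. This completes the proof
of Theorem \ref{main}.\qed

\section{Normal holonomy}

Let $N$ be any MTC submanifold. We work on a simply connected open set $U$ on
which $I$ and $J$ are defined. From $\bar\nabla J=\alpha IJ$ and \eqref{Rbar} we
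get $d\alpha(X,Y)IJ=[\bar R(X,Y),J]=-4\omega(X,Y)IJ$. Hence, as in \cite{BGP},
\begin{equation}\label{normal}
J^{-1}\nabla^\perp J=\nabla-\alpha I,\qquad J^{-1}R^\perp J=R+4\omega I .
\end{equation}

We need two local facts. Both follow from Tsukada's theorems \cite{T2} that
Einstein and locally reducible MTC submanifolds are parallel. We claim no novelty
for them, and give direct proofs in order to avoid any classification.

Since $h(IX,Y)=h(X,IY)$, the complexified tensors $c$ and $d$ vanish whenever
they have arguments of both types $(1,0)$ and $(0,1)$. Let $C_{klm}$ and
$D_{aklm}$ be their components in a unitary frame $\{u_k\}$ of $T^{1,0}U$. As in
the definition of $d$, we differentiate these tensors by differentiating $h$ and
then pairing with $J$. Thus $\nabla_aC_{klm}=D_{aklm}$ and
$\nabla_{\bar a}C_{klm}=0$. The Gauss equation is
\begin{equation}\label{gauss}
R_{a\bar bk\bar r}:=g(R(u_a,\bar u_b)u_k,\bar u_r)
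=2\delta_{ab}\delta_{kr}+2\delta_{kb}\delta_{ar}-\sum_sC_{aks}\overline{C_{brs}},
\end{equation}
and by Lemma \ref{mu} the Ricci tensor is parallel if and only if
\begin{equation}\label{muC}
\sum_{l,m}D_{aklm}\overline{C_{rlm}}=0\qquad\text{for all }a,k,r.
\end{equation}

\begin{lemma}\label{local}
If the Ricci tensor of $U$ is parallel, then $\nabla h=0$ on $U$.
\end{lemma}

\begin{proof}
The Ricci identity for $h$, together with \eqref{normal} and
$\nabla_{\bar b}C=0$, gives
\begin{equation}\label{ricid}
\nabla_{\bar b}D_{aklm}=-4\delta_{ab}C_{klm}
+\sum_r\big(R_{a\bar bk\bar r}C_{rlm}+R_{a\bar bl\bar r}C_{krm}
+R_{a\bar bm\bar r}C_{klr}\big).
\end{equation}
In each term on the right, $C$ carries at least two of the indices $k,l,m$. So
\eqref{muC} implies
$\sum_{a,k,l,m}(\nabla_{\bar b}D_{aklm})\overline{D_{aklm}}=0$. Apply $\nabla_b$
and sum over $b$:
\[
\sum(\nabla_b\nabla_{\bar b}D_{aklm})\overline{D_{aklm}}
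+\sum|\nabla_{\bar b}D_{aklm}|^2=0 .
\]
We evaluate the first sum by differentiating \eqref{ricid}. The terms in which
the derivative falls on $R$ drop out, again by \eqref{muC}. For the others,
\eqref{gauss} and \eqref{muC} give
$\sum_{b,r}R_{a\bar bk\bar r}D_{brlm}=4D_{aklm}$. The first sum is therefore
$(-4+3\cdot4)\sum|D_{aklm}|^2$, and $D=0$.
\end{proof}

\begin{lemma}\label{reducible}
If the Riemannian holonomy of $U$ is reducible, then its Ricci tensor is
parallel.
\end{lemma}

\begin{proof}
By the local de Rham decomposition of a K\"ahler manifold, $T^{1,0}U$ is an
orthogonal sum of parallel subbundles $T_1,T_2$ of ranks $n_1,n_2\geq1$. In an
adapted frame, $R_{a\bar bk\bar r}$ and its derivatives vanish unless $a,b,k,r$
all belong to the same summand.

Fix a point, and let $S_{11},S_{12},S_{22}$ be the spans of the linear forms
$C(x,y,\cdot)$ with $(x,y)$ in $T_1\times T_1$, $T_1\times T_2$, $T_2\times T_2$
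respectively. By \eqref{gauss} these spaces are mutually orthogonal, and
$\dim S_{12}=n_1n_2\geq n-1$. So one of the other two is zero, say $S_{11}=0$.
By the symmetry of $C$, the space $S_{12}$ then annihilates $T_1$. Its dimension
is at least $n_2$, so it is the whole annihilator $T_2^*$ of $T_1$.

Now differentiate \eqref{gauss} in a direction $w$ of type $(1,0)$, taking
$u_b\in T_1$ and $u_r\in T_2$. This shows that every form $D(w,u_a,u_k,\cdot)$ is
orthogonal to $S_{12}=T_2^*$. So $D$ vanishes as soon as one of its arguments
lies in $T_2$. Only indices $l,m$ belonging to $T_1$ then contribute to
\eqref{muC}, and for these $C_{rlm}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{NH}, part (1)]
Transport along a contractible loop preserves $I$, so
$\Hol^0_p(\nabla^\perp)\subseteq\U(n)$. It is enough to show that the normal
holonomy of one open set $U$ is all of $\U(n)$. Choose $U$ so that
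$\nabla h\neq0$ on it. By Lemma \ref{local} its Ricci tensor is not parallel.
Hence $U$ is neither Einstein nor locally symmetric, and by Lemma
\ref{reducible} it is irreducible.

Berger's theorem (see \cite[Ch.~10]{Be}) says that a simply connected irreducible
K\"ahler manifold which is not locally symmetric has holonomy $\U(n)$, $\SU(n)$
or $\Sp(n/2)$, and is Ricci-flat in the last two cases. So $U$ has Riemannian
holonomy $\U(n)$. By \eqref{normal}, normal and tangential transport around a
loop differ, after conjugation by $J$, by a scalar. Taking commutators, we see
that the normal holonomy group contains $\SU(n)$. If it were equal to $\SU(n)$,
the trace of $R+4\omega I$ would vanish, that is, $\rho=4n\omega$. This is
impossible, because $U$ is not Einstein.
\end{proof}

\begin{proof}[Proof of Theorem \ref{NH}, part (2)]
As in \cite{CD} and \cite{BGP}, we use transvections. Let $G$ be the connected
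group generated by the Killing fields of $\H\P^n$ that are tangent to $N$, and
let $K=G_p$. The $+1$-eigenspace of $\Ad(s_p)$ in $\g$ is $\kk$; call the
$-1$-eigenspace $\pp$.

By \eqref{sym}, the maps $s_{\gamma(t/2)}s_p$ form a one-parameter group that
translates $\gamma$ and the frame $\{F_a\}$. Its generator lies in $\pp$ and has
value $\gamma'(0)$ at $p$. These generators therefore fill $\pp\cong T_pN$. It
follows that $N=G/K$ is symmetric and that $\nabla^\perp$ is the canonical
connection of the bundle $G\times_KT_pN^\perp$. The holonomy algebra of this
connection is $\nu([\pp,\pp])$ \cite[Ch.~II, Theorem 11.1]{KN}. This is the
assertion for the transvection group, whose Lie algebra is $[\pp,\pp]\oplus\pp$.

To obtain it for $G$ as well, let $H\in\kk$ be orthogonal to $[\pp,\pp]$. Then
$[H,\pp]=0$, so $H$ acts trivially on $T_pN$. As $H$ normalizes $Q_p$ and
commutes with $I$, we have $[H,J]=\theta IJ$ for some real $\theta$, whence
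$\nu(H)=\theta I$. Since $H$ annihilates $h$, either $\nu(H)=0$ or $h=0$. So
$\nu(\kk)=\nu([\pp,\pp])$ unless $N$ is totally geodesic. In that case $N$ is
locally $\C\P^n$, with holonomy $\U(n)$ and $\rho=2(n+1)\omega\neq4n\omega$. The
end of the proof of (1) then gives $\Hol^0_p(\nabla^\perp)=\U(n)$, and we
conclude from $\Hol^0_p(\nabla^\perp)\subseteq\nu(K^0)\subseteq\U(n)$.
\end{proof}

\end{document}
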